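\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\title{\textbf{Sequential Debate and the Value of Commitment}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A judge who hears hard evidence from one interested party is known, under
standard conditions, to gain nothing by committing to a decision rule. We
prove the same for debates. Any number of advocates know the state, have
monotone preferences over the decision, and speak in turn under an arbitrary
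finite protocol. The evidence structure is unrestricted. If the judge's
expected payoff is single-peaked, every optimal commitment outcome is a
sequential equilibrium outcome. With two opposed advocates and normal
evidence, one claim and one reply suffice: all truth-leaning equilibria
produce the outcome of the optimal mechanism, whichever side speaks first.
This extends the equivalence theorem of Hart, Kremer, and Perry to two
senders. For decisions that depend on several independent issues, the optimum
requires neither commitment nor a randomized decision, and the advocates'
incentives hold ex post. This extends the theorem of Ben-Porath, Dekel, and
Lipman to non-normal evidence and to a debate on each issue. Examples show
that commitment can be valuable when moves are simultaneous or an advocate is
only partly informed.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Courts and regulators usually hear more than one side. The parties know the
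facts, have limited time, and answer each other's arguments. The person who
decides would like to announce how she will respond to every possible
exchange, since that announcement shapes what the parties say. Once the
exchange is over, however, she will do what seems best given what she has
heard. How much does she lose because she cannot bind herself?

For one speaker who wants the highest possible decision, she loses nothing
under the conditions identified by \citet{gr2004,gr2006}, \citet{sher2011},
and \citet{hkp2017}. \citet{bdl2019} reach the same conclusion for several
agents whose types are independent and whose evidence is \emph{normal}, so
that each can present everything he has. These theorems do not cover the
adversarial hearing, in which the speakers share their information and what
one can obtain depends on what another can prove in reply. We answer the
question for every finite sequential hearing of this kind.

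A small case shows what has to be proved.

\begin{example}
Damages are equally likely to be $2$, $4$, $8$ or $10$, and the judge
minimizes the squared error of her award. The plaintiff presents one of his
exhibits, and then the defendant presents one of his.
\[
\begin{array}{l|cccc}
\text{Damages}&2&4&8&10\\\hline
\text{Plaintiff holds}&A,B&A&B&A\\
\text{Defendant holds}&C&D&C&C,D
\end{array}
\]
Under any rule, the resulting awards satisfy $c_2\geq c_8$, $c_2\geq c_{10}$
and $c_4\geq c_{10}$. Their covariance with damages is
$\tfrac12[(c_8-c_2)+(c_{10}-c_2)+(c_{10}-c_4)]\leq0$, so the best commitment
is to award $6$ in every case.

No deterministic behavior of the parties makes that award credible. After the
record $BC$, expected damages would be either $5$ or $8$. Suppose instead that
the plaintiff tosses a fair coin when damages are $2$, and the defendant does
so when they are $10$. Expected damages after $BC$, $AC$ and $AD$ are then
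\[
 \frac{8+\frac12\cdot2}{3/2}=\frac{2+10}{2}=\frac{4+\frac12\cdot10}{3/2}=6.
\]
Both parties must randomize, in different states and in matching proportions.
\end{example}

Our first theorem shows that suitable proportions always exist. It allows any
number of advocates, any finite number of rounds, and any dependence of the
available arguments on the state and on earlier arguments. Every outcome that
is optimal under commitment arises in a sequential equilibrium without it.
The proof rests on the fact that a sequential contest between monotone
advocates leads to one sure action in each state. Several plays may reach
that action, and every distribution over those plays comes from optimal
behavior. The first-order condition for the judge's rule selects the
distribution that makes the rule credible.

The second theorem concerns selection. Suppose that two opposed advocates
have normal evidence. One claims a state and the other replies with a claim
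of his own. If each prefers the truth when it costs him nothing, and the
judge reads unexpected records accordingly, there is only one equilibrium
outcome. It coincides with the optimal mechanism and does not depend on who
opens. Under quadratic loss it is an isotonic regression with respect to an
order that combines the two sides' evidence.

The third theorem allows a decision, such as the allocation of a budget, to
depend on several independent issues. Each issue has its own debate. The
judge attains the commitment optimum by forming an estimate on each issue
and taking the best decision given those estimates. No advocate would change
his conduct on learning what happened in the other debates.

Section~\ref{sec:boundaries} gives two examples that mark the limits of the
first theorem. Brief arguments appear next to their statements. The other
proofs, and a result for binary decisions under more general protocols, are
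in the Appendix.

\subsection{Related literature}

\citet{gr2001} treat the rules of a debate as a mechanism design problem.
They compare protocols in an example with five facts and two decisions, and
observe that its optimal rule can be sustained when the listener is a player.
Their general credibility results \citep{gr2004,gr2006} have one speaker and
two decisions. \citet{sher2011} allows many decisions under a concavity
condition, and \citet{sher2014} studies dynamic communication with one
speaker. Theorem~\ref{thm:main} gives credibility for all finite sequential
debates. To our knowledge, no such result was available even for two opposed
speakers and quadratic loss.

\citet{hkp2017} introduce truth-leaning equilibrium and show that, for one
sender with normal evidence, it selects the optimal mechanism.
\citet{rappoport2025} characterizes that outcome, and \citet{gt2026} give it
a foundation in coalition proofness. We take the single-peakedness condition
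and the idea of the refinement from Hart, Kremer, and Perry. With two
senders, a record contains two claims that may conflict. The refinement must
determine which advocate is truthful in each state.

\citet{bdl2019} solve a multi-agent problem through a separate disclosure
game for each agent; see \citet{bdl2025} for a survey of this literature.
Section~\ref{sec:issues} uses their payoff structure and their decomposition.
Without normality, the best equilibrium of one component game can depend on
the decision problem. We select it by applying Theorem~\ref{thm:main} to a
scoring rule constructed from that problem.

\citet{hancart2025} shows that commitment has no value to a principal whose
agent has finitely many strategies if her value is continuous in the
mechanism. Our first-order argument is in the same spirit. With several
advocates, the weights in the first-order condition must also be generated by
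independent optimal choices, and one sequence of trembles must justify the
judge's beliefs at all unused records. For binary decisions, fixing the
behavior of the judge's ally leaves a zero-sum game, as
\citet{ho2026} observe in a contest between an expert and a quack. Our
supplementary result for that case applies the team-maxmin argument of
\citet{vsk1997}.

\citet{mr1986} and \citet{ls1995} ask when competition among informed parties
leads to the full-information decision. We are concerned with the best
outcome when it does not. \citet{bgm2018} study panels of experts who either
can prove the state or have no evidence, a setting in which commitment to a
default action has no value. \citet{silva2020} shows that commitment matters
when evidence is noisy, and \citet{knpw2022} find that it can matter when
opposed parties are privately informed.

\section{Model}
\label{sec:model}

\subsection{Advocates, records, and timing}

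There are finitely many advocates and one judge. A state $\theta$ is drawn
from a finite set $\Theta$ with probabilities $p_\theta>0$. The advocates
observe the state and debate. The judge observes a record of the debate and
chooses an action $a\in\R$.

\paragraph{The protocol.}
A \emph{debate} consists of a finite tree $\Gamma_\theta$ for each state.
Each nonterminal node belongs to one advocate, who knows all earlier moves
and selects a child of that node. There are no chance moves within the tree.
Each terminal node $z$ carries a \emph{record} $m(z)$, and $M$ is the set of
records that occur in some state. We write $\theta(x)$ for the state whose
tree contains the node $x$.

Evidence enters through the dependence of the tree on the state. A move may
present a document, make an unverifiable statement, or challenge an earlier
statement. A time limit is a restriction on the available moves. The record
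may be the whole transcript or a summary of it.

\paragraph{Preferences.}
In each state, each advocate's utility is strictly increasing or strictly
decreasing in $a$. We call his nodes \emph{upward} or \emph{downward}
accordingly. His direction and his attitude toward risk may vary with the
state.

The judge receives $u_\theta(a)$. For a belief $q$, let
$u_q=\sum_\theta q_\theta u_\theta$. Call a function $f:\R\to\R$
\emph{regular} if it is the sum of a continuously differentiable function
and a concave function. Let $\partial f(a)=[f'_+(a),f'_-(a)]$ be the interval
between its right and left derivatives.

\begin{assumption}[Single-peaked payoffs]
\label{ass:peak}
Each $u_\theta$ is regular, and there are $\underline a<\overline a$ such
that each is strictly increasing on $(-\infty,\underline a]$ and strictly
decreasing on $[\overline a,\infty)$. For every belief $q$, an action $a$
with $0\in\partial u_q(a)$ maximizes $u_q$.
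\end{assumption}

The last requirement is automatic for concave payoffs. Quadratic and absolute
loss both satisfy the assumption.

\subsection{Play under a fixed rule}

A \emph{rule} $g\in\R^M$ assigns an action to each record. Define the value
$V_x(g)$ of a node recursively. It equals $g(m(x))$ at a terminal node, the
largest value of a child at an upward node, and the smallest value of a child
at a downward node. Let $V_\theta(g)$ be the value of the root of
$\Gamma_\theta$. A move from $x$ to $y$ \emph{preserves value} if
$V_y(g)=V_x(g)$.

\begin{lemma}[Determinate outcomes]
\label{lem:value}
Given $g$, the advocates' behavior strategies are subgame perfect if and only
if they use only moves that preserve value. Play from $x$ then produces the
action $V_x(g)$ with probability one. Moreover, $V_x$ is continuous, and
\begin{equation}
 V_x(h\circ g)=h(V_x(g))\quad\text{for every nondecreasing }h:\R\to\R.
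 \label{eq:ordinal}
\end{equation}
\end{lemma}

\begin{proof}
Suppose that play from each child $y$ of $x$ produces $V_y(g)$ for sure. By
strict monotonicity, the optimal moves at $x$ are exactly those that preserve
value. Backward induction proves the first two claims. Finite maxima and
minima are continuous and commute with nondecreasing maps.
\end{proof}

The \emph{outcome} of $g$ is the vector $(V_\theta(g))_{\theta\in\Theta}$. A
judge who can commit maximizes
\[
 W(g)=\sum_\theta p_\theta u_\theta(V_\theta(g)).
\]
By \eqref{eq:ordinal}, truncating a rule to $[\underline a,\overline a]$
truncates its outcome. Hence a maximizer exists, and every \emph{optimal
commitment outcome} lies in $[\underline a,\overline a]^\Theta$.

Without commitment, we use sequential equilibrium \citep{kw1982}. It consists
of a profile $\sigma$ of advocates' strategies, a rule $g$, and beliefs
$\beta(\cdot\mid m)$. The profile is subgame perfect given $g$. At every
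record, $g(m)$ maximizes $u_{\beta(\cdot\mid m)}$. Finally, $(\sigma,\beta)$
is a limit of completely mixed profiles and their Bayesian beliefs. Rules are
deterministic unless we say otherwise.

\section{Why the Optimal Rule Is Credible}
\label{sec:main}

The function $W$ need not be concave, even under quadratic loss. The
following result uses only the first-order conditions at its maximum and at
the maxima of nearby problems.

\begin{theorem}[Commitment has no value in a debate]
\label{thm:main}
Under Assumption~\ref{ass:peak}, every optimal commitment outcome of a debate
is the outcome of a sequential equilibrium. Consequently, the optimal
commitment outcomes are exactly the equilibrium outcomes that are best for
the judge.
\end{theorem}

The proof is in Appendix~\ref{app:main}. After a small change in the rule,
the outcome in each state follows one of the plays that were already optimal.
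If no weighting of those plays balanced the judge's marginal payoffs at every
record, a separating hyperplane would give a change that helps her whichever
play is followed. An optimal rule therefore admits balancing weights. Because
the advocates move in turn, they can generate these weights without a
correlation device.

Unused records need a further argument. With one speaker, the judge can meet
a surprise with her most pessimistic belief. In a debate, a belief that
punishes one side rewards the other. We instead give every subgame a small
weight in the judge's objective. The perturbed optimum supplies the trembles
and the responses to them together.

The theorem also covers randomized rules and finite action sets.

\begin{corollary}[Lotteries and finite action sets]
\label{cor:lottery}
Suppose, in addition, that each $u_\theta$ is concave and that each advocate's
utility is $a$ or $-a$. Then some sequential equilibrium is optimal among all
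rules that assign lotteries to records. The same holds when actions are
restricted to a finite set on which each $u_\theta$ is concave, provided the
judge may mix between adjacent actions.
\end{corollary}

\begin{proof}
Replacing each lottery by its mean leaves the advocates' game unchanged and
weakly benefits the judge. For a finite action set, interpolate each
$u_\theta$ linearly and extend it with a steep positive slope on the left and
a steep negative slope on the right. The extension is concave, satisfies
Assumption~\ref{ass:peak}, and has all best responses in the convex hull of
the action set. Each point of that hull gives all players the same payoffs as
the lottery over adjacent actions with that mean.
\end{proof}

For pure equilibria, sequential and open speech involves no loss.

\begin{corollary}[Open hearings suffice]
\label{cor:open}
Maintain Assumption~\ref{ass:peak}. Let two opposed advocates, both knowing
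the state, play a finite protocol with perfect recall and no chance moves, in
which moves may be hidden or simultaneous. Any outcome induced by a rule in a
pure Nash equilibrium is weakly worse for the judge than some sequential
equilibrium of the debate in which the advocates observe all earlier moves.
\end{corollary}

\begin{proof}
Let the rule $g$ induce $c$ in state $\theta$. The upward advocate's strategy
secures at least $c$ against every pure strategy of his opponent. A play
meets each information set at most once, so every play consistent with his
strategy arises against some such opponent. His guarantee therefore survives
when moves are observed. The same is true of the downward advocate. Thus
$V_\theta(g)=c$, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Simultaneous moves and partial information: two boundaries}
\label{sec:boundaries}

Lemma~\ref{lem:value} makes the action certain given what the advocates know.
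The theorem can fail when that certainty is lost.

\begin{proposition}[When commitment is valuable]
\label{prop:boundary}
There are examples with quadratic loss and risk-neutral advocates in which
every equilibrium is strictly worse for the judge than some committed rule,
and in which the model is changed in only one of the following ways:

\smallskip
\noindent\textbf{(i) Simultaneous moves.}
Two opposed advocates know the state but speak at the same time.

\smallskip
\noindent\textbf{(ii) Partial information.}
A single advocate observes only part of the state.
\end{proposition}

The proof is in Appendix~\ref{app:boundary}. In the first example, the rule
determines how the advocates mix, and the judge distorts it to reduce the
variance of her action. In the second, she obtains a truthful report by
offering a bet on a fact that the advocate does not know.

\section{Selecting the Optimal Outcome}
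\label{sec:normal}

Theorem~\ref{thm:main} takes the protocol as given and allows inferior
equilibria. With normal evidence, we can optimize over mechanisms and obtain
a unique prediction.

Advocate 1 is upward and Advocate 2 is downward. Write
$\theta\succeq_i s$ if Advocate $i$ in state $\theta$ can present all the
evidence that he would have in state $s$. Each $\succeq_i$ is an arbitrary
reflexive and transitive relation. In the \emph{claims debate}, Advocate 1
claims a state $s$ with $\theta\succeq_1s$. Advocate 2 hears this and claims
a state $t$ with $\theta\succeq_2t$. The record is $(s,t)$, and the
strategies are denoted $\sigma(s\mid\theta)$ and $\tau(t\mid\theta,s)$.

Combine the two relations by setting
\[
 t\succeq s\quad\Longleftrightarrow\quad
 t\succeq_1s\ \text{ and }\ s\succeq_2t.
\]
In state $t$, the upward side is then at least as well equipped as in state
$s$, and the downward side is no better equipped. Call $c\in\R^\Theta$
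\emph{increasing} if $t\succeq s$ implies $c(t)\geq c(s)$.

\begin{assumption}[Strict peaks]
\label{ass:strict}
Each $u_\theta$ is continuously differentiable. For each belief $q$, there is
an action to the left of which $u_q'>0$ and to the right of which $u_q'<0$.
\end{assumption}

This implies Assumption~\ref{ass:peak}. Let $v(\theta)$ be the peak of
$u_\theta$.

In a \emph{truth-leaning equilibrium}, $(\sigma,\tau)$ is subgame perfect
given $g$. At each record, the judge best responds to a belief on the states
in which that record is feasible, using Bayes' rule where it applies. Two
further conditions hold.
\begin{itemize}
\item[(T1)] Whenever claiming the true state is optimal for the advocate on
move, he claims it with probability one.
\item[(T2)] Consider a record $(s,t)$ of probability zero. State $s$
\emph{explains} it if $\tau(t\mid s,s)>0$, and state $t$ explains it if
$\sigma(s\mid t)>0$. If some state explains the record, the judge's belief is
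concentrated on the states that do.
\end{itemize}
Condition (T2) attributes a surprise, where possible, to one advocate having
told the truth while the other followed his strategy.

For comparison, a \emph{mechanism} gives Advocate $i$ a nonempty finite
strategy set $S_i(\theta)$, with $S_i(\theta)\supseteq S_i(s)$ whenever
$\theta\succeq_is$. It assigns an action, or a lottery over actions, to each
pair of strategies. This description includes procedures with several stages
and with private questioning.

\begin{theorem}[Two-sided equivalence]
\label{thm:normal}
Under Assumption~\ref{ass:strict}, a unique increasing vector $c^*$ maximizes
$\sum_\theta p_\theta u_\theta(c(\theta))$ among increasing vectors.

\smallskip
\noindent\textbf{(i) Unique equilibrium outcome.}
The claims debate has a truth-leaning equilibrium, and every such equilibrium
has outcome $c^*$. The same holds if Advocate 2 speaks first.

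\smallskip
\noindent\textbf{(ii) Optimality among mechanisms.}
No pure Nash equilibrium of a deterministic mechanism is better for the judge
than $c^*$. If each $u_\theta$ is concave and the advocates' utilities are
$a$ and $-a$, no Nash equilibrium of any mechanism is better.
\end{theorem}

The proof is in Appendix~\ref{app:normal}. It shows who tells the truth.
When the action falls short of the judge's ideal, the upward advocate is
truthful. When it exceeds her ideal, the downward advocate is. Each record
that occurs contains at least one true claim, although the judge may not know
which.

Under quadratic loss, $c^*$ is the least-squares projection of $v$ on the
increasing vectors. In general, the judge takes her full-information action
in every state exactly when $v$ is increasing. If Advocate 2 has no evidence,
then $\succeq$ equals $\succeq_1$ and $c^*$ is the outcome in
\citet{hkp2017}.

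\section{Decisions on Several Issues}
\label{sec:issues}

Now let there be $k$ issues with independent states
$\theta_1,\ldots,\theta_k$. Issue $j$ has its own debate, record set $M_j$,
and advocates. These advocates observe only $\theta_j$ and their own debate.
The judge sees all records and selects a decision $a$ from a finite set $A$.
An advocate on issue $j$ receives $y_j(a)$ or $-y_j(a)$, where the sign may
depend on $\theta_j$. The judge receives
\begin{equation}
 y_0(a)+\sum_{j=1}^kv_j(\theta_j)\,y_j(a).
 \label{eq:issues}
\end{equation}
The functions $y_j$ and $v_j$ are arbitrary. For instance, $y_j(a)$ may
indicate whether project $j$ is funded, $v_j$ may be its return, and $A$ may
be the set of affordable portfolios. Each project can have supporters and
opponents.

A committed judge chooses any map from $\prod_jM_j$ to lotteries over $A$.
She also chooses any profile under which each advocate acts optimally at each
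of his nodes, given that map and the other strategies.

\begin{theorem}[Commitment and robustness with several issues]
\label{thm:issues}
For arbitrary debates on the $k$ issues, some sequential equilibrium gives
the judge her highest commitment payoff. In this equilibrium her decision is
a deterministic function of the records. Each advocate's strategy would
remain optimal if he learned the states and records of all other issues.
\end{theorem}

The proof is in Appendix~\ref{app:issues}. If each debate consists of one
agent submitting a report and normal evidence, the theorem gives the
conclusions of \citet{bdl2019} on commitment, randomization and robustness.
It also applies when an agent can show only some of his documents, and when
others who know his type can contest his presentation.

\section{Discussion and conclusion}

A judge who hears informed advocates in turn can attain the best outcome of
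the protocol while remaining free to act on her beliefs. She may therefore
compare protocols by solving their commitment problems. With two sides and
normal evidence, the comparison ends at one claim and one reply, and a
preference for truth selects the optimum.

\paragraph{Institutional scope.}
Theorems~\ref{thm:main} and~\ref{thm:issues} dispense with commitment to a
decision rule. They assume that the speaking order and time limits are
enforced. Without normality, they do not compare the given debate with
mechanisms in which the judge randomly requests evidence.
Appendix~\ref{app:binary} allows such requests when the decision is binary.

\paragraph{Selection.}
Uniqueness is established only for the claims debate. For other protocols we
identify the judge's best equilibrium. We do not know a natural refinement
that selects it in general.

\appendix

\section{Binary Decisions under General Protocols}
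\label{app:binary}

Consider any finite extensive game with perfect recall among two advocates
and the judge, ending in a decision $a\in\{0,1\}$. Nature first determines a
number $v$, which both advocates observe. Their payoffs are $a$ and $-a$, and
the judge's payoff is $va$. Evidence may be privately known, moves may be
simultaneous, and the judge may ask questions or check facts. A committed
judge announces her entire behavior strategy, after which the advocates play
a Nash equilibrium.

\begin{proposition}[Binary decisions]
\label{prop:binary}
In every such game, some sequential equilibrium gives the judge her highest
commitment payoff.
\end{proposition}

\begin{proof}
We follow the argument of \citet{vsk1997}. For each $v$, call the upward
advocate the ally if $v\geq0$ and the downward advocate the ally otherwise.
Let $\rho$ be the judge's realization plan. Let $x$ collect the allies'
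realization plans across values of $v$, and let $y$ collect those of their
opponents. The judge's payoff $U(\rho,x,y)$ is affine in each argument. Given
$v\neq0$, the ally's payoff is a positive multiple of hers and his opponent's
is a negative multiple. Her commitment payoff is thus
$U_0=\max_{\rho,x}\min_yU$.

Require every move to have probability at least $\varepsilon$. The three
strategy sets remain polytopes. Let $(\rho^*,x^*)$ attain the restricted
maxmin value $U_\varepsilon$, and set
$L(\rho,x,y)=U(\rho,x^*,y)+U(\rho^*,x,y)$. Suppose that
$\min_yL(\rho,x,y)=2U_\varepsilon+\gamma$ with $\gamma>0$. Moving a fraction
$\delta$ of the way from $(\rho^*,x^*)$ to $(\rho,x)$ would give, uniformly
in $y$,
\[
 (1-\delta)^2U(\rho^*,x^*,y)+\delta(1-\delta)L(\rho,x,y)+\delta^2U(\rho,x,y)
 \geq U_\varepsilon+\delta\gamma-O(\delta^2).
\]
This contradicts optimality. Since $L$ is affine in $(\rho,x)$ and in $y$,
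the minimax theorem gives $y^*$ with $L(\rho,x,y^*)\leq2U_\varepsilon$ for all
$(\rho,x)$. Also $U(\rho^*,x^*,y^*)\geq U_\varepsilon$. It follows that
equality holds, that $y^*$ minimizes $U(\rho^*,x^*,\cdot)$, and that neither
$\rho$ nor $x$ can be changed alone to raise $U$.

For $v=0$, replace the advocates' plans by a saddle point of their restricted
game given $\rho^*$. These plans do not enter $U$. We have an equilibrium of
the restricted game with payoff $U_\varepsilon$. A limit as
$\varepsilon\to0$ is a perfect equilibrium \citep{selten1975}, and perfect
equilibria are sequential \citep{kw1982}. Its payoff is
$\lim U_\varepsilon=U_0$, because the restricted strategy sets converge to
the unrestricted ones.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{app:main}

Let $Z_x(g)$ be the set of terminal nodes that can be reached from $x$ by
moves that preserve value. If $x$ is terminal, $Z_x(g)=\{x\}$. Every
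$z\in Z_x(g)$ satisfies $g(m(z))=V_x(g)$. Sums over $x$ run over all nodes of
all trees.

\begin{lemma}[Balancing weights]
\label{lem:balance}
Give each node a weight $\alpha_x>0$ and a regular function $f_x$. Suppose
that $g$ maximizes $\sum_x\alpha_xf_x(V_x(g))$ over $\R^M$. Then there are
distributions $\pi_x$ on $Z_x(g)$ and slopes
$s_{xz}\in\partial f_x(V_x(g))$ such that
\begin{equation}
 \sum_x\ \sum_{z:\,m(z)=m}\alpha_x\pi_x(z)s_{xz}=0
 \qquad\text{for every }m\in M.
 \label{eq:balance}
\end{equation}
\end{lemma}

\begin{proof}
Let $e_m$ be the unit vectors of $\R^M$. Let $C_x$ be the convex hull of the
finitely many segments $\{se_{m(z)}:s\in\partial f_x(V_x(g))\}$, for
$z\in Z_x(g)$. The assertion is that $0\in\sum_x\alpha_xC_x$. This set is
compact and convex. If it excludes zero, there is $d\in\R^M$ with
\begin{equation}
 \sum_x\alpha_x\min_{w\in C_x}w\cdot d>0.
 \label{eq:separate}
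\end{equation}

For all small $\delta>0$, the rules $g+\delta d$ rank the records in the same
way, including ties. By \eqref{eq:ordinal}, the same moves preserve value for
all of them. From each $x$, follow such moves to a terminal node $z_x$.
Letting $\delta\to0$ shows that these moves also preserve value for $g$.
Hence $z_x\in Z_x(g)$ and
\[
 V_x(g+\delta d)=V_x(g)+\delta\,d(m(z_x)).
\]
The derivative of a regular function $f$ at $a$ in the direction $\xi$ is
$\min_{s\in\partial f(a)}s\xi$. The right derivative of the objective at
$\delta=0$ is therefore
\[
 \sum_x\alpha_x\min_{s\in\partial f_x(V_x(g))}s\,d(m(z_x)).
\]
It is positive by \eqref{eq:separate}, contradicting the optimality of $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an optimal commitment outcome $c$.

\emph{Step 1: a perturbed commitment problem.}
Let $|x|$ be the depth of $x$, with roots at depth zero. For
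$\varepsilon\in(0,1)$ and $x\in\Gamma_\theta$, put
\[
 \alpha_x^\varepsilon
 =\frac{p_\theta\,\varepsilon^{|x|}}{\sum_{y\in\Gamma_\theta}\varepsilon^{|y|}},
 \qquad
 f_x(a)=\begin{cases}
 u_\theta(a)-(a-c_\theta)^2,&x\text{ is the root},\\
 u_\theta(a),&\text{otherwise}.
 \end{cases}
\]
Truncation to $[\underline a,\overline a]$ lowers no $f_x$. By
\eqref{eq:ordinal} and continuity, the function
$\sum_x\alpha_x^\varepsilon f_x(V_x(\cdot))$ has a maximizer over $\R^M$ that
lies in the cube $[\underline a,\overline a]^M$. Call it $g^\varepsilon$.

On this cube the objective converges uniformly, as $\varepsilon\to0$, to
\[
 W(g)-\sum_\theta p_\theta(V_\theta(g)-c_\theta)^2.
\]
The maximum of this limit equals the maximum of $W$, and only rules with
outcome $c$ attain it. Along a subsequence, $g^\varepsilon$ therefore
converges to a rule $g$ with outcome $c$.

\emph{Step 2: completely mixed strategies.}
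Take $\pi_x^\varepsilon$ and $s_{xz}^\varepsilon$ from
Lemma~\ref{lem:balance}, and define a distribution on terminal nodes by
$\mu^\varepsilon=\sum_x\alpha_x^\varepsilon\pi_x^\varepsilon$. It gives
$\Gamma_\theta$ probability $p_\theta$. It has full support, since
$\mu^\varepsilon(z)\geq\alpha_z^\varepsilon$. Write $\mu^\varepsilon[x]$ for
the mass of the terminal nodes at or below $x$. For each child $y$ of $x$, let
\[
 \sigma^\varepsilon(y\mid x)=\mu^\varepsilon[y]/\mu^\varepsilon[x].
\]
This is a completely mixed behavior profile, and it induces
$\mu^\varepsilon$. Let $\beta^\varepsilon$ be its Bayesian beliefs. Pass to a
further subsequence along which $(\sigma^\varepsilon,\beta^\varepsilon)$
converges to some $(\sigma,\beta)$. The limit is consistent by construction.

\emph{Step 3: the advocates' incentives.}
Suppose that the move from $x$ to $y$ does not preserve value for $g$. By
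continuity, it does not preserve value for $g^\varepsilon$ when $\varepsilon$
is small. Then $\pi_{x'}^\varepsilon$ puts mass at or below $y$ only if $x'$
is $y$ or a descendant of $y$. Thus
$\mu^\varepsilon[y]=O(\varepsilon^{|x|+1})$. On the other hand,
$\mu^\varepsilon[x]\geq\alpha_x^\varepsilon$, which is at least a positive
constant times $\varepsilon^{|x|}$. Hence $\sigma(y\mid x)=0$. By
Lemma~\ref{lem:value}, $\sigma$ is subgame perfect given $g$.

\emph{Step 4: the judge's incentives.}
Fix a record $m$, and divide \eqref{eq:balance} by its probability under
$\mu^\varepsilon$. The result says that an average of the slopes
$s_{xz}^\varepsilon$ is zero. The terms with $\theta(x)=\theta$ have total
weight $\beta^\varepsilon(\theta\mid m)$. Each term of positive weight has
$V_x(g^\varepsilon)=g^\varepsilon(m)$, so its slope is within
\[
 \eta_\varepsilon=2\max_\theta|V_\theta(g^\varepsilon)-c_\theta|
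\]
of $\partial u_{\theta(x)}(g^\varepsilon(m))$. It follows that
$\partial u_{\beta^\varepsilon(\cdot\mid m)}(g^\varepsilon(m))$ contains a
number of absolute value at most $\eta_\varepsilon$, and
$\eta_\varepsilon\to0$ by Step~1.

The correspondence $(q,a)\mapsto\partial u_q(a)$ has a closed graph. Indeed,
the smooth parts have continuous derivatives, and the supergradient
inequality for the concave parts passes to limits. Therefore
$0\in\partial u_{\beta(\cdot\mid m)}(g(m))$. By Assumption~\ref{ass:peak},
$g(m)$ is a best response.

Thus $(\sigma,g,\beta)$ is a sequential equilibrium with outcome $c$.
Conversely, an equilibrium with rule $g'$ gives the judge $W(g')$ by
Lemma~\ref{lem:value}. This proves the last sentence of the theorem.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:boundary}}
\label{app:boundary}

\begin{proof}
\emph{Part (i).}
The upward advocate chooses a row $i\in\{1,2\}$, the downward advocate
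simultaneously chooses a column $j\in\{1,2\}$, and the record is $(i,j)$.
There are four states $ij$, each of probability $(1-\varepsilon)/4$, in which
only row $i$ and column $j$ are available. The judge's ideal actions there
are $v_{11}=2$, $v_{22}=1$ and $v_{12}=v_{21}=0$. In a fifth state, of
probability $\varepsilon$, all moves are available and her ideal action is
zero.

In any equilibrium, $g(i,j)$ is a posterior mean and lies within
$O(\varepsilon)$ of $v_{ij}$. Let $I$ and $J$ indicate row 1 and column 1.
For small $\varepsilon$ we can write
\[
 g=V+\Delta(I-x)(J-y),
\]
with $(V,\Delta,x,y)$ close to $(\tfrac23,3,\tfrac13,\tfrac13)$. In the fifth
state, the advocates' unique equilibrium has $\E I=x$ and $\E J=y$.

Let $g^\delta$ be the rule obtained by replacing $x$ with $x+\delta$. If the
advocates' behavior were held fixed, the loss in the fifth state would be
\[
 V^2+\Delta^2[x(1-x)+\delta^2]\,y(1-y).
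\]
Its derivative at $\delta=0$ is zero. The derivative of the total loss is
also zero, because $g$ is a best response. Hence the loss from the other four
states has derivative zero, and that loss does not depend on behavior.

If the judge commits to $g^\delta$, the upward advocate instead chooses row 1
with probability $x+\delta$. The loss in the fifth state becomes
\[
 V^2+\Delta^2(x+\delta)(1-x-\delta)\,y(1-y).
\]
The total loss now has derivative $\varepsilon\Delta^2(1-2x)y(1-y)>0$. A
small negative $\delta$ is a strict improvement.

\emph{Part (ii).}
Let $\theta_1$ and $\theta_2$ be independent fair bits, and let the ideal
action be $\theta_1\theta_2$. An upward advocate observes only $\theta_1$ and
sends an unverifiable message $r\in\{0,1\}$. The record is $(r,\theta_2)$. In
equilibrium the action after a message that is used is
$\theta_2\E[\theta_1\mid r]$. The advocate must be indifferent among the
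messages he uses, so $\E[\theta_1\mid r]=1/2$ and the loss is $1/8$.

Under the rule $a=r\theta_2-r/2+1/4$, both messages give him $1/4$. Truthful
reporting is optimal, and it yields the loss $1/16$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:normal}}
\label{app:normal}

Call $U\subseteq\Theta$ an \emph{upper set} if $s\in U$ and $t\succeq s$
imply $t\in U$. We first record the usual optimality condition for isotonic
problems \citep{rwd1988}, in the form needed for single-peaked payoffs.

\begin{lemma}[The isotonic optimum]
\label{lem:isotonic}
There is a unique optimal increasing vector. It is the only increasing vector
$c$ such that, for every action $a$ and upper set $U$,
\begin{equation}
 \sum_{\theta\in U:\,c(\theta)=a}p_\theta u_\theta'(a)\leq0,
 \qquad\text{with equality when }U=\Theta.
 \label{eq:upper}
\end{equation}
\end{lemma}

\begin{proof}
An optimum exists by truncation and compactness. An increasing vector stays
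increasing if it is raised slightly on $U\cap\{c=a\}$ or lowered slightly on
$\{c=a\}$. Every optimum therefore satisfies \eqref{eq:upper}.

Now let $c$ satisfy \eqref{eq:upper}, and let $d$ be increasing. The gain from
replacing $c$ by $d$ on the level set $S=\{c=a\}$ is
\[
 \int_a^\infty\sum_{\theta\in S:\,d(\theta)>\xi}p_\theta u_\theta'(\xi)\,d\xi
 -\int_{-\infty}^a\ \sum_{\theta\in S:\,d(\theta)\leq\xi}p_\theta u_\theta'(\xi)\,d\xi.
\]
The set $\{d>\xi\}$ is upper. By \eqref{eq:upper}, the prior conditioned on
$S\cap\{d>\xi\}$ has its peak weakly below $a$, and the prior conditioned on
$S\cap\{d\leq\xi\}$ has its peak weakly above $a$, whenever these sets are
nonempty. By Assumption~\ref{ass:strict}, every nonempty sum in the first
integral is negative for $\xi>a$, and every nonempty sum in the second is
positive for $\xi<a$. The gain is strictly negative unless $d=a$ on $S$.
\end{proof}

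\begin{proof}[Proof of Theorem~\ref{thm:normal}]
For Steps 1--3, fix a truth-leaning equilibrium with outcome $c$. When
$\theta\succeq_1s$, let $R(\theta,s)=\min\{g(s,t):\theta\succeq_2t\}$, so that
$c(\theta)=\max\{R(\theta,s):\theta\succeq_1s\}$. If $s$ can be claimed in
both $\theta$ and $\theta'$, transitivity gives
\begin{equation}
 \theta'\succeq_2\theta\quad\Longrightarrow\quad R(\theta',s)\leq R(\theta,s).
 \label{eq:reply}
\end{equation}
Together with the transitivity of $\succeq_1$, this shows that $c$ is
increasing.

\emph{Step 1: if $v(\theta)\leq c(\theta)$ and $\sigma(s\mid\theta)>0$, then
$\tau(\theta\mid\theta,s)=1$.}
Otherwise (T1) gives $g(s,\theta)>R(\theta,s)=c(\theta)$. No state $\theta'$
can have $\tau(\theta\mid\theta',s)>0$, since then $\theta'\succeq_2\theta$
and $g(s,\theta)=R(\theta',s)\leq R(\theta,s)$ by \eqref{eq:reply}. So the
record $(s,\theta)$ has probability zero, and $\theta$ is its only
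explanation. By (T2), $g(s,\theta)=v(\theta)\leq c(\theta)$, a contradiction.

\emph{Step 2: if $v(\theta)>c(\theta)$, then $\sigma(\theta\mid\theta)=1$.}
Otherwise (T1) gives $b:=R(\theta,\theta)<c(\theta)$. Choose $t$ with
$\tau(t\mid\theta,\theta)>0$, so that $\theta\succeq_2t$ and $g(\theta,t)=b$.
If $\sigma(\theta\mid t)>0$, then $t\succeq\theta$, and
\[
 c(\theta)\leq c(t)=R(t,\theta)\leq g(\theta,t)=b,
\]
which is impossible. Hence $\sigma(\theta\mid t)=0$.

If the record $(\theta,t)$ had positive probability, the optimality of $b$
would require it to be produced by some state $\theta'$ with
$v(\theta')\leq b=c(\theta')$. Step~1 would give $\theta'=t$, contrary to
$\sigma(\theta\mid t)=0$. Thus the record has probability zero and $\theta$
is its only explanation. By (T2), $b=v(\theta)>c(\theta)$, a contradiction.

\emph{Step 3: the outcome is $c^*$.}
Take a record $(s,t)$ of positive probability, with action $a$. Every state
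that produces it has $c(\theta)=a$. By Steps 1 and 2, such a state equals $s$
if $v(\theta)>a$ and equals $t$ otherwise. The judge's first-order condition
is
\[
 \sum_\theta\Pr(\theta,(s,t))\,u_\theta'(a)=0.
\]
If this sum has a positive term, that term belongs to $s$, and $t$ must also
produce the record. Then $s\succeq_2t$ and $t\succeq_1s$, so $t\succeq s$.
Restricted to an upper set, the sum therefore either keeps both terms or
keeps no positive term. In both cases it is at most zero. Summing over
records with action $a$ gives \eqref{eq:upper}. By Lemma~\ref{lem:isotonic},
$c=c^*$.

\emph{Step 4: construction of an equilibrium.}
From now on write $c=c^*$. Call a state \emph{high} if $v(\theta)>c(\theta)$
and \emph{low} if $v(\theta)<c(\theta)$. Within a level set $\{c=a\}$, give
each high state $s$ the supply $p_su_s'(a)$ and each low state $t$ the demand
$-p_tu_t'(a)$. Join $s$ to $t$ when $t\succeq s$. By \eqref{eq:upper}, total
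supply equals total demand. Applying \eqref{eq:upper} to the upper set
generated by any collection of these high states shows that their supply is
at most the demand of their neighbors. By the supply--demand theorem
\citep{gale1957}, these two conditions give a nonnegative flow
$\lambda(s,t)$ on the joined pairs that meets all supplies and demands.

In a low state $t$, Advocate 1 claims $s$ with probability proportional to
$\lambda(s,t)$. In other states he is truthful. In a high state $s$,
Advocate 2's \emph{standard reply} is $t$ with probability proportional to
$\lambda(s,t)$. In other states it is the truth. He uses the standard reply
after every claim in the support of $\sigma(\cdot\mid\theta)$. After other
claims he replies optimally, and truthfully if that is optimal. Define
\[
 g(s,t)=\begin{cases}
 \min\{v(s),\max\{c(t),v(t)\}\},&s\succeq_2t\text{ and }t\succeq_1s,\\
 v(s),&s\succeq_2t\text{ only},\\
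 v(t),&t\succeq_1s\text{ only}.
 \end{cases}
\]
At any remaining record, use the ideal action of some state in which the
record is feasible. Note that $g(\theta,\theta)=v(\theta)$. Each action is
optimal for a belief on states in which the record is feasible. In the first
case, the record is feasible in both $s$ and $t$, and the action lies between
$v(s)$ and $v(t)$, so some mixture of $u_s'$ and $u_t'$ vanishes there.

Since $c(t)\geq c(s)$ in the first case, the definition gives
\begin{align}
 g(s,t)&\geq c(s)&&\text{if $s$ is not low and }s\succeq_2t,
 \label{eq:secure1}\\
 g(s,t)&\leq c(t)&&\text{if $t$ is not high and }t\succeq_1s.
 \label{eq:secure2}
\end{align}

\emph{Step 5: verification.}
Fix $\theta$. Each claim $s$ that Advocate 1 uses is feasible, is not low, and
satisfies $c(s)=c(\theta)$ and $s\succeq_2\theta$. By transitivity and
\eqref{eq:secure1}, it secures at least $c(\theta)$ against every reply. Each
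standard reply $t$ is feasible, is not high, and satisfies $c(t)=c(\theta)$
and $t\succeq_1\theta$. By \eqref{eq:secure2}, it holds every claim to at
most $c(\theta)$. The strategies are therefore subgame perfect, with outcome
$c$.

Advocate 1 lies only in low states, where the truth gives him at most
$g(\theta,\theta)<c(\theta)$. The standard reply is a lie only in high states,
after a truthful claim, where the truth gives $g(\theta,\theta)>c(\theta)$.
Thus (T1) holds.

There are two kinds of records with positive probability. The first is
$(\theta,\theta)$ with $v(\theta)=c(\theta)$, which is produced only by
$\theta$. The second is $(s,t)$ with $\lambda(s,t)>0$. Its action is
$a=c(s)=c(t)$, and it is produced only by $s$ and $t$, with joint
probabilities $\lambda(s,t)/u_s'(a)$ and $-\lambda(s,t)/u_t'(a)$. The judge's
first-order condition holds at both kinds of record.

Finally, let $(s,t)$ have probability zero. If $t$ explains it, then $t$ is
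high, since otherwise the truthful reply in state $t$ would produce the
record. Advocate 1 is truthful in state $t$, so $s=t$. If $s$ explains it,
then $s$ is low, since otherwise the truthful claim in state $s$ would
produce the record. For low $s$, the definition gives $g(s,t')=v(s)$ whenever
$s\succeq_2t'$. Advocate 2 is then truthful after the claim $s$ in state $s$,
and again $s=t$. In both cases $g(s,s)=v(s)$ agrees with (T2).

Replacing $a$ by $-a$ and exchanging the advocates' names reverses $\succeq$
and leaves the optimization problem unchanged. This covers the other speaking
order and completes part (i).

\emph{Step 6: mechanisms.}
Let $(x_\theta,y_\theta)$ be equilibrium strategies in state $\theta$, and let
$G(x,y)$ be the action assigned to $(x,y)$. If $t\succeq s$, then $x_s$ is
available in state $t$ and $y_t$ is available in state $s$. Hence
\[
 G(x_t,y_t)\geq G(x_s,y_t)\geq G(x_s,y_s).
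\]
The outcome is increasing, so it is no better than $c^*$. With utilities $a$
and $-a$, the same inequalities hold for mixed strategies and expected
actions. Jensen's inequality then gives the claim for concave payoffs.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:issues}}
\label{app:issues}

Let $K_j$ be the set of outcomes of real-valued rules in debate $j$. An
element of $K_j$ is a function of $\theta_j$. Let $B_j$ consist of those
$b\in K_j$ that are \emph{calibrated}, meaning that $\E[v_j\mid b]=b$. A
calibrated function is determined by its partition into level sets, so $B_j$
is finite. It contains the constant $\E v_j$.

An \emph{estimation equilibrium} is a sequential equilibrium of debate $j$
alone in which the action at each record is the expectation of $v_j$ under
the judge's belief. The advocates keep their directions. By
Lemma~\ref{lem:value} and iterated expectations, its outcome belongs to $B_j$.

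\begin{lemma}[Convex objectives]
\label{lem:convex}
For every convex $\varphi:\R\to\R$, the outcome of some estimation
equilibrium maximizes $\E\varphi(b)$ over $b\in B_j$.
\end{lemma}

\begin{proof}
First suppose that $\varphi$ is twice continuously differentiable with
$\varphi''>0$. Give the judge the scoring rule \citep{savage1971}
\[
 u_\theta(\xi)=\varphi(\xi)+\varphi'(\xi)(v_j(\theta)-\xi).
\]
Its derivative is $\varphi''(\xi)(v_j(\theta)-\xi)$. Thus
Assumption~\ref{ass:peak} holds, and the best response is the posterior mean.
Theorem~\ref{thm:main} gives an estimation equilibrium whose outcome
maximizes the expected score over $K_j$. For calibrated $b$, that score is
$\E\varphi(b)$.

A general $\varphi$ is a uniform limit of such functions on
$[\min v_j,\max v_j]$: smooth it and add a small quadratic. Since $B_j$ is
finite, one equilibrium outcome is selected along a subsequence. That outcome
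maximizes $\E\varphi(b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:issues}]
For $b=(b_1,\ldots,b_k)\in\prod_jB_j$, define
\[
 \Psi(b)=\E\max_{a\in A}\Big[y_0(a)+\sum_jb_j(\theta_j)y_j(a)\Big].
\]

\emph{Step 1: commitment yields at most $\max\Psi$.}
Fix a committed rule and an optimal profile of the advocates. Let $g_j(m_j)$
be the expectation of $y_j(a)$ when debate $j$ ends in $m_j$ and the other
records have their equilibrium distribution. By independence, the advocates
on issue $j$ play a subgame perfect equilibrium for the rule $g_j$. Hence
$F_j(\theta_j):=\E[y_j(a)\mid\theta_j]$ belongs to $K_j$.

The nondecreasing transformations of $F_j$ form a closed convex cone, which
is contained in $K_j$ by \eqref{eq:ordinal}. Let $b_j$ be the least-squares
projection of $v_j$ on this cone, under the prior. Adding a positive multiple
of $F_j$ to $b_j$ stays in the cone, so $\E[(v_j-b_j)F_j]\leq0$. Moving $b_j$
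slightly up or down on one of its level sets also stays in the cone, so $b_j$
is calibrated. The judge's payoff therefore satisfies
\[
 \E y_0(a)+\sum_j\E[v_jF_j]
 \leq\E y_0(a)+\sum_j\E[b_jF_j]
 =\E\Big[y_0(a)+\sum_jb_j(\theta_j)y_j(a)\Big]\leq\Psi(b).
\]

\emph{Step 2: estimation equilibria attain $\max\Psi$.}
Start from any maximizer $b$. With the other coordinates fixed, independence
gives $\Psi=\E\varphi(b_j)$, where
\[
 \varphi(\xi)=\E\max_{a\in A}
 \Big[y_0(a)+\xi y_j(a)+\sum_{l\neq j}b_l(\theta_l)y_l(a)\Big]
\]
is convex. By Lemma~\ref{lem:convex}, we can replace $b_j$ with the outcome of
an estimation equilibrium without lowering $\Psi$. Do this for
$j=1,\ldots,k$ in turn. The estimation equilibria of one debate do not depend
on the other coordinates. We obtain estimation equilibria
$(\sigma_j,g_j,\beta_j)$ whose outcomes jointly maximize $\Psi$.

\emph{Step 3: the equilibrium.}
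Let the advocates play these profiles, and let the judge hold the product of
the beliefs $\beta_j$. The products of the approximating profiles establish
consistency. Fix an ordering of $A$, and let the judge select the first
maximizer of
\[
 y_0(a)+\sum_jg_j(m_j)y_j(a).
\]
This is her posterior expectation of \eqref{eq:issues}, so her choice is
optimal after every vector of records. Her expected payoff is $\max\Psi$.

Fix the records of all issues other than $j$. If she chooses $a$ at the
estimate $\xi$ and $a'$ at the estimate $\xi'>\xi$, adding the two optimality
inequalities gives $(\xi'-\xi)(y_j(a')-y_j(a))\geq0$. Thus $y_j$ of her
decision equals $h(g_j(m_j))$ for a nondecreasing $h$. By \eqref{eq:ordinal},
moves that preserve value for $g_j$ also preserve value for $h\circ g_j$.
Lemma~\ref{lem:value} shows that $\sigma_j$ is subgame perfect for every
realization of the other states and records. It is therefore also optimal in
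expectation over them. The judge could commit to this equilibrium rule, so
Step~1 shows that its payoff is the commitment optimum.
\end{proof}

\end{document}
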